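\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Second law bounds on thermal photon production from fluctuating initial states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hydrodynamic simulations find that an inhomogeneous initial state radiates more thermal photons than a smooth one. We derive this enhancement from the second law of thermodynamics, for fluctuations of any amplitude and with transverse flow and shocks included. In a medium that is uniform on average, fluctuations increase the yield weighted with any non-negative convex function of $p_T^2$ that vanishes at $p_T=0$. Among the weights $p_T^n$, the threshold $n=2$ is sharp. For a finite system, we bound the $p_T^2$ moment from below by the initial entropy power spectrum. We also bound all higher moments, event by event, by an explicit fraction of their value without transverse expansion. For independent sources of width 0.4 fm and a formation time of 0.17 fm/$c$, the $p_T^8$ moment of a conformal plasma exceeds that of the corresponding smooth Gubser flow by factors of at least 1.48 to 1.72, for parameters ranging from central to peripheral collisions.
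\end{abstract}

\end{frontmatter}

\section{Thermal photons from the entropy current}

Hotspots in the initial conditions (IC) of a heavy ion collision make the plasma radiate more photons. In the ideal hydrodynamic calculations of Chatterjee, Holopainen, Renk and Eskola~\cite{c1,c2,c3}, the thermal yield at $2<p_T<4$ GeV/$c$ roughly doubles in central Au+Au collisions, and the gain grows towards peripheral collisions. The spectrum also hardens in viscous hydrodynamics~\cite{dion}, and fluctuating IC are part of present multistage models~\cite{multi,wu}. These findings are numerical, and each refers to a particular model of the IC. The analytic treatments known to us neglect transverse flow~\cite{early} or use a smooth solution. The closest one~\cite{paquet} lists the flow driven by fluctuations among the effects that it leaves out.

The usual explanation of the enhancement is the steep temperature dependence of the emission rate~\cite{c1}. This argument applies at the initial time. It does not settle what happens later, when a hotspot expands and cools faster than it would by longitudinal expansion alone. We show that the Doppler shift makes up for the cooling caused by the flow velocity, and that the spreading of entropy is controlled by the second law. The resulting bounds, Eqs.~(\ref{main}), (\ref{thomson}), (\ref{event}) and (\ref{ratio}), do not require solving the equations of motion for the fluctuating events.

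We consider a boost invariant fluid at zero chemical potential, formed at proper time $\tau_0$. Its temperature is $T$, its entropy density is $s$, and its transverse velocity is $v=\tanh\rho$. The entropy current $S=(S^\tau,\mathbf S_\perp)$ has $S^\tau=s\cosh\rho$ and $|\mathbf S_\perp|=s\sinh\rho$. We will need its \emph{Euclidean} length,
\begin{equation}
|S|=\sqrt{(S^\tau)^2+\mathbf S_\perp^2}=s\sqrt{\cosh 2\rho}.
\end{equation}
The initial entropy per unit area and rapidity is $D(\mathbf x)=\tau_0S^\tau(\tau_0,\mathbf x)$. The initial velocity is arbitrary.

The only dynamical input is $\partial_\tau(\tau S^\tau)+\nabla\cdot(\tau\mathbf S_\perp)\ge0$. We use it in the integrated form, which remains valid across shocks:
\begin{equation}
\int d^2x\,D\,\psi(\tau_0,\mathbf x)\le-\int dV\,S\cdot\partial\psi .
\label{law}
\end{equation}
Here $dV=\tau\,d\tau\,d^2x$ and $\partial=(\partial_\tau,\nabla)$, the product is Euclidean, and $\psi\ge0$ is any smooth function of compact support in $\tau\ge\tau_0$.

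The rest frame emission rate is taken as
\begin{equation}
R=E\,\frac{dN}{d^3p\,d^4x}=T^2\,r(E/T),
\label{rate}
\end{equation}
where $r>0$ is otherwise arbitrary. The complete leading order plasma rate~\cite{amy} has this form at fixed coupling. The observables are the weighted yields
\begin{equation}
N_\Phi=\int d^2p_T\,\Phi(p_T^2)\,\frac{dN}{d^2p_T\,dY}=\int dV\,F(T,\rho),
\end{equation}
where $F$ is the weighted emission of one fluid cell and is assumed finite. Unless stated otherwise, $\Phi$ is convex and non-negative, $\Phi(0)=0$, and $\Phi\not\equiv0$. One example is $\Phi=(p_T^2-p_c^2)_+$, which counts only photons above a cut $p_c$. Another is $\Phi=p_T^n$ with $n\ge2$, for which we write $N_\Phi=M_n$.

Let $f(s)=F(T(s),0)$ be the emission of a cell without transverse flow. If the speed of sound satisfies $0\le c_s^2=d\ln T/d\ln s\le1/3$, then for every velocity
\begin{equation}
F(T,\rho)\ge f(|S|)\ge f(S^\tau).
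\label{local}
\end{equation}
At a given $S^\tau$, a moving cell is colder than a static one, but its weighted emission is never smaller.

To prove this, define $g(p,T)=\int d\eta\,R(p\cosh\eta,T)=T^2\hat g(p/T)$ and $X=\cosh2\rho+\sinh2\rho\cos\alpha$. The azimuthally averaged spectrum of a moving cell is
\begin{equation}
\int d\eta\int_0^{2\pi}\frac{d\phi}{2\pi}\,R\big(p\cosh\rho\cosh\eta-p\sinh\rho\cos\phi,\,T\big)
=\int_0^\pi\frac{d\alpha}{\pi}\,g\big(p\sqrt X,T\big).
\label{graf}
\end{equation}
For $R=e^{-\omega E}$, the left side is the familiar $2K_0(\omega p\cosh\rho)I_0(\omega p\sinh\rho)$~\cite{kkmr}. The right side is the average of $2K_0(\omega p\sqrt X)$ over $\alpha$. The two are equal by Graf's addition theorem~\cite{watson}. Each side of (\ref{graf}) integrates $R$ against a positive measure in $E$. These measures have the same Laplace transform, so (\ref{graf}) holds for every rate.

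Rescaling $p$ in (\ref{graf}) gives
\begin{equation}
F(T,\rho)=\int_0^\pi\frac{d\alpha}{\pi X}\int d^2p\;\Phi(p^2/X)\,g(p,T).
\label{F}
\end{equation}
Laplace's integral for the Legendre function reads $\pi^{-1}\int_0^\pi X^{-l-1}d\alpha=P_l(\cosh2\rho)$. The cases $l=0,1$ show that $d\alpha/(\pi X)$ is a probability measure under which $1/X$ has mean $\Lambda=\cosh2\rho$. By Jensen's inequality,
\begin{equation}
F(T,\rho)\ge2\pi T^4\int_0^\infty \xi\,d\xi\,\hat g(\xi)\,\Phi(\Lambda\,\xi^2T^2).
\label{jensen}
\end{equation}
Since $c_s^2\le1/3$, the temperature at entropy density $|S|=s\sqrt\Lambda$ is $\theta T$ with $1\le\theta\le\Lambda^{1/6}$. The weight is non-decreasing, and convexity gives $\theta^4\Phi(w)\le\Phi(\theta^4w)$. Hence
\begin{equation}
f(|S|)=2\pi T^4\!\int\xi\,d\xi\,\hat g(\xi)\,\theta^4\Phi(\theta^2\xi^2T^2)
\le2\pi T^4\!\int\xi\,d\xi\,\hat g(\xi)\,\Phi(\theta^6\xi^2T^2)\le F(T,\rho).
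\end{equation}
The second inequality in (\ref{local}) holds because $f$ is non-decreasing.

For the moments, (\ref{F}) can be evaluated exactly:
\begin{equation}
M_n=C_n\int dV\,T^{n+4}P_{n/2}(\cosh2\rho),\qquad C_n=2\pi\int_0^\infty\xi^{n+1}\hat g(\xi)\,d\xi .
\label{moments}
\end{equation}

The lower bounds below also hold for a dissipative fluid that radiates at the equilibrium rate and whose entropy current is $\tilde s u^\mu$ with $0\le\tilde s\le s$. One then builds $S$ and $D$ from $\tilde s$, which can only lower the right side of (\ref{local}). This covers Navier--Stokes and Israel--Stewart~\cite{is} evolution in the Landau frame, wherever $\tilde s\ge0$ and the second law holds. The smooth flows used for comparison are always ideal.

\subsection{Enhancement in a medium that is uniform on average}

Take a periodic transverse box of area $\mathcal A$ and any ensemble of events in it, with $\bar D=\langle\int d^2x\,D\rangle/\mathcal A$ positive and finite. The smooth state with the same mean entropy is the Bjorken flow~\cite{bjorken}, $s_B=\bar D/\tau$. Suppose that $c_s^2$ is non-decreasing in $s$ and that $1/6\le c_s^2\le1/3$. Then, for emission in any interval of proper time and for every convex weight,
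\begin{equation}
\langle N_\Phi\rangle_{\rm fluctuating}\ \ge\ N_\Phi^{\rm smooth}.
\label{main}
\end{equation}
If $c_s^2>1/6$ and the interval starts at $\tau_0$, the inequality is strict unless $D=\bar D$ in almost every event. In particular, the yield weighted with $p_T^2-p_c^2$ is enhanced above \emph{every} cut $p_c$. No assumption is made on the amplitude, size or statistics of the fluctuations.

We first check that $f$ is convex. The weight $\Phi(w)$ is a positive superposition of the functions $(w-w_c)_+$ with $w_c\ge0$. In terms of $\Theta=T^6$,
\begin{equation}
T^4(\xi^2T^2-w_c)_+=(\xi^2\Theta-w_c\Theta^{2/3})_+ ,
\end{equation}
which is convex and non-decreasing in $\Theta$. So $f$ is convex and strictly increasing in $\Theta$, and $\Theta\,df/d\Theta\ge f$. Moreover $d\Theta/ds=6c_s^2\,\Theta/s$ is non-decreasing, because $d\ln(\Theta/s)/d\ln s=6c_s^2-1\ge0$. Thus $f$ is convex in $s$, and strictly so if $c_s^2>1/6$.

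Let $\ell(s)=f(s_B)+f'(s_B)(s-s_B)$ be the tangent to $f$ at $s_B$. By (\ref{local}),
\begin{equation}
F\ge f(|S|)\ge\ell(|S|)\ge\ell(S^\tau).
\label{tangent}
\end{equation}
Test functions in (\ref{law}) that depend only on $\tau$ give $\langle\int d^2x\,S^\tau\rangle\ge\mathcal As_B$ at almost every time. Averaging (\ref{tangent}) therefore gives $\langle\int d^2x\,F\rangle\ge\mathcal Af(s_B)$, which proves (\ref{main}). When $f$ is strictly convex, equality requires $|S|=S^\tau=s_B$ almost everywhere. Then (\ref{law}) implies $D\le\bar D$, and hence $D=\bar D$.

The lattice equation of state satisfies the conditions on $c_s^2$ above roughly 180 MeV~\cite{hotqcd}. Colder matter can be accommodated as follows. Assume these conditions and (\ref{rate}) only for $s\ge s_f$. Let the cells with $s<s_f$ emit at any non-negative rate, including zero, and let their Lorentz factors be at most $\gamma_{\max}$. Since $sf'\ge6c_s^2f$, the tangent $\ell(S^\tau)$ is non-positive in all these cells as long as
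\begin{equation}
\gamma_{\max}s_f\le s_B\left[1-\frac1{6c_s^2(s_B)}\right].
\end{equation}
At such times $F\ge\ell(S^\tau)$ holds in every cell, and (\ref{main}) follows as before.

The threshold $n=2$ cannot be lowered within this class of flows. Take $c_s^2=1/3$ and $0\le n<2$. Let each event start with $D=\bar D$ and a uniform transverse rapidity $\rho$ in a random direction. By (\ref{moments}), the initial emission relative to Bjorken flow is
\begin{equation}
\frac{P_{n/2}(\cosh2\rho)}{(\cosh\rho)^{(n+4)/3}}\le2^{n/2}(\cosh\rho)^{2(n-2)/3},
\end{equation}
where Jensen's inequality for the concave power gives $P_{n/2}(\Lambda)\le\Lambda^{n/2}$. This is below one for large $\rho$. Uniform flows are smooth in time, so (\ref{main}) fails on a short initial interval.

\subsection{Dependence on the formation time and the fluctuation size}

We now turn to finite systems in the transverse plane, with emission at all $\tau>\tau_0$. We assume only that $s\le aT^3$ for a constant $a$ and that $R\ge T^2r(E/T)$. Define
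\begin{equation}
q=\frac{n+4}{3},\qquad c_n=C_n\,a^{-q}.
\end{equation}
Equation (\ref{moments}) then gives
\begin{equation}
M_n\ge c_n\int dV\,s^qP_{n/2}(\cosh2\rho),
\label{envelope}
\end{equation}
with equality for a conformal plasma, that is, for $s=aT^3$ and the rate (\ref{rate}).

For $n=2$ the right side is exactly $c_2\int dV|S|^2$. This extends the $s^2$ scaling of calculations without transverse expansion~\cite{early} to arbitrary flow. It implies that every event with square integrable $D$ satisfies
\begin{equation}
M_2\ge c_2\int\frac{d^2k}{(2\pi)^2}\,|\hat D(\mathbf k)|^2\,\frac{K_0(k\tau_0)}{k\tau_0K_1(k\tau_0)},
\label{thomson}
\end{equation}
where $\hat D$ is the Fourier transform of $D$. Although the evolution is nonlinear, the bound involves only the initial power spectrum.

The proof adapts Thomson's principle of electrostatics~\cite{polya} to a current with a non-negative source. We may assume $M_2<\infty$, so that $S$ is square integrable. Fix $\tau_1>\tau_0$ and let $\psi$ be the finite energy solution of
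\begin{equation}
\partial_\tau(\tau\partial_\tau\psi)+\tau\nabla^2\psi=0,\qquad-\tau_0\partial_\tau\psi|_{\tau_0}=D,\qquad\psi|_{\tau_1}=0 .
\label{laplace}
\end{equation}
Multiplying by $\psi_-=\max(-\psi,0)$ and integrating gives $-\int dV|\partial\psi_-|^2=\int d^2x\,D\psi_-(\tau_0)\ge0$. Hence $\psi\ge0$, and (\ref{law}) extends to $\psi$ by approximation in the Sobolev space $H^1$. Multiplying by $\psi$ instead gives $\int dV|\partial\psi|^2=\int d^2x\,D\psi(\tau_0)$. From $|S+\partial\psi|^2\ge0$ and (\ref{law}) we obtain, with integrals over $\tau_0<\tau<\tau_1$,
\begin{equation}
\int dV|S|^2\ge-2\int dV\,S\cdot\partial\psi-\int dV|\partial\psi|^2\ge\int d^2x\,D\,\psi(\tau_0).
\end{equation}
In Fourier space, (\ref{laplace}) is the modified Bessel equation, and
\begin{equation}
\hat\psi(\tau_0,\mathbf k)=\frac{\hat D(\mathbf k)}{k\tau_0}\,
\frac{K_0(k\tau_0)I_0(k\tau_1)-I_0(k\tau_0)K_0(k\tau_1)}{K_1(k\tau_0)I_0(k\tau_1)+I_1(k\tau_0)K_0(k\tau_1)} .
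\label{kernel}
\end{equation}
Parseval's identity and Fatou's lemma give (\ref{thomson}) as $\tau_1\to\infty$. The same argument works in a periodic box at finite $\tau_1$. There the $k=0$ kernel in (\ref{kernel}) is $\ln(\tau_1/\tau_0)$, and conformal Bjorken flow gives equality.

The wounded nucleon IC of~\cite{c3} have the form
\begin{equation}
D(\mathbf x)=\sum_i\kappa_i\,G_\sigma(\mathbf x-\mathbf x_i),\qquad G_\sigma(\mathbf x)=\frac{e^{-\mathbf x^2/2\sigma^2}}{2\pi\sigma^2},
\label{IC}
\end{equation}
with equal weights $\kappa_i=\kappa$. Suppose that the positions form a Poisson process with mean number $\bar N$. Then $\langle|\hat D|^2\rangle=|\langle\hat D\rangle|^2+\kappa^2\bar Ne^{-k^2\sigma^2}$. We use $xK_1(x)\le1$ and its consequence $K_0(x)\ge\ln(2/x)-\gamma_E$, where $\gamma_E$ is Euler's constant. These show that the fluctuations raise the average of the bound (\ref{thomson}) by at least
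\begin{equation}
c_2\,\frac{\kappa^2\bar N}{4\pi\sigma^2}\left[\ln\frac{2\sigma}{\tau_0}-\frac{\gamma_E}{2}\right].
\label{shot}
\end{equation}
The effects of $\sigma$ and $\tau_0$ on the spectra were found to be hard to separate in~\cite{c2,c3}. At fixed entropy, (\ref{shot}) depends on $\sigma$ as a power but on $\tau_0$ only logarithmically. Other photon sources can only add to $M_2$. A measured $M_2$ therefore limits how small $\sigma$ can be, for a given rate, entropy and $\tau_0$.

\subsection{Higher moments in a single event}

Larger $n$ selects harder photons. For a spectrum with inverse slope $T_{\rm eff}$, the integrand of $M_n$ peaks at $p_T=(n+1)T_{\rm eff}$. Thus $M_8$ probes 2.7 GeV/$c$ when $T_{\rm eff}=0.3$ GeV, inside the range studied in~\cite{c1,c2,c3}. For $n>2$, a conformal plasma with the transverse expansion switched off ($s=D/\tau$, $\rho=0$) would give
\begin{equation}
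M_n^{(0)}[D]=\frac{c_n}{(q-2)\,\tau_0^{q-2}}\int d^2x\,D^q .
\end{equation}

Let $D$ be any finite sum (\ref{IC}), with arbitrary positions and positive weights. Then every flow obeying (\ref{law}) satisfies
\begin{equation}
M_n\ge\zeta_n\,M_n^{(0)}[D],\qquad
\zeta_n=\frac{(q-2)(\mu-2)^{q-1}}{m^q}\left[1+\frac{(q-1)(\mu-2)}{\beta\,m^2(\mu-4)}\,\frac{\tau_0^2}{\sigma^2}\right]^{1-q}.
\label{event}
\end{equation}
Here $m$ is a free parameter, restricted by $\mu=q(m+1)/(q-1)>4$. One may take $\beta=(5n-4)/(n+4)$ for all $n>2$, and $\beta=8$ for $n=8$. For $n\ge8$, letting $m$ approach $q-2$ shows that the best $\zeta_n$ tends to one as $\tau_0/\sigma\to0$. For $n=8$ and $m=3$,
\begin{equation}
\zeta_8=\frac{2000}{2187}\left(1+\frac{5\tau_0^2}{48\sigma^2}\right)^{-3}.
\label{zeta8}
\end{equation}
This exceeds 0.864 at $\tau_0=0.17$ fm/$c$ and $\sigma=0.4$ fm, the values used in~\cite{c3}. However the hotspots expand, they cannot reduce $M_8$ by more than 14\% from its no-flow value.

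The proof has three steps. First, we show that
\begin{equation}
s^qP_{n/2}(\cosh2\rho)\ge\big[(S^\tau)^2+\beta\,\mathbf S_\perp^2\big]^{q/2}.
\label{beta}
\end{equation}
This is equivalent to $(1-v^2)^{q/2}P_{n/2}(\Lambda)\ge(1+\beta v^2)^{q/2}$, where $\Lambda=(1+v^2)/(1-v^2)$. Jensen's inequality gives $P_{n/2}(\Lambda)\ge\Lambda^{n/2}$. Since $n\ge q$, Bernoulli's inequality gives
\begin{equation}
(1+v^2)^{n/q}(1-v^2)^{1-n/q}\ge1+(2n/q-1)v^2 ,
\end{equation}
which is the general value of $\beta$. For $n=8$ we use instead
\begin{equation}
(1-v^2)^2P_4(\Lambda)=\frac{1+16v^2+36v^4+16v^6+v^8}{(1-v^2)^2}\ge1+18v^2+68v^4\ge(1+8v^2)^2 .
\end{equation}

Second, the width $\sigma$ limits the initial gradients. The function $\ln D+\mathbf x^2/2\sigma^2$ is the logarithm of a sum of exponentials of linear functions, and so is convex. Hence $\nabla^2\ln D\ge-2/\sigma^2$, which is the Li--Yau inequality~\cite{liyau} in the plane. Integration by parts gives, for any $j>0$,
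\begin{equation}
\int d^2x\,D^j|\nabla\ln D|^2=-\frac1j\int d^2x\,D^j\nabla^2\ln D\le\frac{2}{j\sigma^2}\int d^2x\,D^j .
\label{ly}
\end{equation}

Third, we insert $\psi=D^{q-1}\chi$ with $\chi=(\tau_0/\tau)^m$ into (\ref{law}). Write $q'=q/(q-1)<2$ and $A=\int d^2x\,D^q$. If $M_n$ is finite, then $S\in L^q(dV)$. Since $\mu>4$, both $\psi$ and $\partial\psi$ lie in $L^{q'}(dV)$, so $\psi$ is admissible by approximation. H\"older's inequality with (\ref{envelope}) and (\ref{beta}) gives
\begin{equation}
A\le(M_n/c_n)^{1/q}\,Q^{1/q'},\qquad Q=\int dV\big[(\partial_\tau\psi)^2+|\nabla\psi|^2/\beta\big]^{q'/2}.
\label{holder}
\end{equation}
By concavity, the integrand of $Q$ is at most $|\partial_\tau\psi|^{q'}+(q'/2\beta)|\partial_\tau\psi|^{q'-2}|\nabla\psi|^2$. Using (\ref{ly}) with $j=q$,
\begin{align}
Q&\le A\int_{\tau_0}^\infty\tau\,d\tau\left[|\chi'|^{q'}+\frac{q-1}{\beta\sigma^2}\,\chi^2|\chi'|^{q'-2}\right]\nonumber\\
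&=A\,m^{q'}\tau_0^{2-q'}\left[\frac1{\mu-2}+\frac{(q-1)\,\tau_0^2}{\beta\,m^2(\mu-4)\,\sigma^2}\right].
\end{align}
Substituting this into $M_n\ge c_nA^q/Q^{q-1}$ proves (\ref{event}).

A cutoff on the emission changes the bound in a controlled way. Suppose that cells with $s<s_f$ do not radiate and have Lorentz factors at most $\gamma_{\max}$, and take $m>2$. These cells contribute at most $\gamma_{\max}s_f\int dV(|\partial_\tau\psi|+|\nabla\psi|)$ to the right side of (\ref{law}). By the Cauchy--Schwarz inequality and (\ref{ly}) with $j=q-1$, this is at most $\delta A$, where
\begin{equation}
\delta=\gamma_{\max}\,\frac{s_f\tau_0\int d^2x\,D^{q-1}}{\int d^2x\,D^q}\left[\frac m{m-1}+\frac{\sqrt{2(q-1)}}{m-2}\,\frac{\tau_0}{\sigma}\right].
\label{cold}
\end{equation}
Applying (\ref{holder}) to the remaining cells gives (\ref{event}) with an extra factor $(1-\delta)_+^q$. The parameter $\delta$ is proportional to the ratio of $s_f$ to a typical initial entropy density.

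\subsection{Enhancement for finite nuclei at different centralities}

To prove an enhancement for a finite nucleus, we also need an upper bound on the smooth yield. We take a conformal plasma without an emission cutoff, and use Gubser's exact solution~\cite{gubser} as the smooth flow. With $t=\tau^2/L^2$ and $y=\mathbf x^2/L^2$, it reads
\begin{equation}
s=\frac{\kappa\nu_0}{\tau\Delta},\qquad z\equiv\sinh^2\rho=\frac{4ty}{\Delta},\qquad\Delta=(1+t+y)^2-4ty .
\end{equation}
As $\tau\to0$, its entropy profile is $\kappa\nu(\mathbf x)$, where $\nu=\nu_0(1+y)^{-2}$ and $\nu_0=\bar N/\pi L^2$. The fluctuating events are given by (\ref{IC}), with equal weights $\kappa$ and Poisson distributed sources of density $\nu$. Both descriptions then have the same source distribution and the same mean total entropy. (The smooth IC of~\cite{c2} are instead obtained by averaging the energy density.)

Define $b=\sigma^2/L^2$, $\lambda=2\pi\sigma^2\nu_0=2\bar Nb$ and $t_0=\tau_0^2/L^2\le1$. We find
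\begin{equation}
\frac{\langle M_8\rangle_{\rm fluctuating}}{M_8^{\rm Gubser}}\ge\frac{\zeta_8\,\mathcal E}{1+7t_0[\ln(1/t_0)+2]},
\label{ratio}
\end{equation}
where
\begin{equation}
\mathcal E=e^{-16b}+\frac{21}{5\lambda}\,e^{-10b}+\left(\frac{175}{36\lambda^2}+\frac7{4\lambda^3}\right)e^{-6b}.
\label{E}
\end{equation}
Table~\ref{tab} lists three cases. The values of $\bar N$ are the mean participant numbers of the 0--20\%, 20--40\% and 40--60\% Au+Au classes in~\cite{c2}. The radii are illustrative and scale approximately as $\bar N^{1/3}$. The guaranteed enhancement grows towards peripheral collisions. The central value is compatible with the factor of about 2 found in~\cite{c1}, although the models differ.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\hline
$\bar N$ & $L$ (fm) & $\lambda$ & lower bound on $\langle M_8\rangle/M_8^{\rm Gubser}$\\
\hline
280 & 4.3 & 4.85 & 1.48\\
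140 & 3.4 & 3.88 & 1.57\\
60 & 2.6 & 2.84 & 1.72\\
\hline
\end{tabular}
\caption{The closed form (\ref{ratio}) with $\zeta_8$ from (\ref{zeta8}), for $\tau_0=0.17$ fm/$c$ and $\sigma=0.4$ fm. The last column is rounded down.}
\label{tab}
\end{table}

For the numerator of (\ref{ratio}), the Poisson cumulants of $D(\mathbf x)$ are
\begin{equation}
k_j=\kappa^j\,\nu*G_\sigma^{\,j}=\frac{\kappa^j\,\nu*G_{\sigma/\sqrt j}}{j\,(2\pi\sigma^2)^{j-1}}\ge\frac{\kappa^j\,\nu\,e^{-4b/j}}{j\,(2\pi\sigma^2)^{j-1}} .
\end{equation}
The last step uses Jensen's inequality, $\nu*G\ge\exp(G*\ln\nu)$. It also uses $\nabla^2\ln\nu\ge-8/L^2$, which by the heat equation gives $G_{\sigma/\sqrt j}*\ln\nu\ge\ln\nu-4b/j$. Now
\begin{equation}
\langle D^4\rangle=k_1^4+6k_1^2k_2+4k_1k_3+3k_2^2+k_4,\qquad\int d^2x\,\nu^j=\frac{\pi L^2\nu_0^j}{2j-1}.
\end{equation}
Bounding the exponential factors of the last three terms from below by $e^{-6b}$, we obtain $\langle\int d^2x\,D^4\rangle\ge\mathcal E\int d^2x\,(\kappa\nu)^4$. With (\ref{event}), this gives $\langle M_8\rangle\ge\zeta_8\,\mathcal E\,M_8^{(0)}[\kappa\nu]$.

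For the denominator, (\ref{moments}) gives
\begin{equation}
\frac{M_8^{\rm Gubser}}{M_8^{(0)}[\kappa\nu]}=7t_0\int_{t_0}^\infty\frac{dt}{t^2}\,H(t),\qquad
H=\int_0^\infty\frac{dy}{\Delta^4}\,\big(1+20z+90z^2+140z^3+70z^4\big).
\label{H}
\end{equation}
For $t\le1$ we use $\Delta\ge(1+t+y)^2/(1+t)$, which follows from $(1+t+y)^2\ge4(1+t)y$. Each term is then bounded by a beta integral,
\begin{equation}
\int_0^\infty dy\,\Delta^{-4}z^j\le\frac{(4t)^jB(j+1,j+7)}{(1+t)^3}.
\end{equation}
Therefore
\begin{equation}
(1+t)^3H\le\tfrac17+\tfrac{10}9t+\tfrac{32}{11}t^2+\tfrac{448}{143}t^3+\tfrac{512}{429}t^4\le(1+t)^3\big(\tfrac17+t\big).
\end{equation}
The last expression equals $\frac17+\frac{10}7t+\frac{24}7t^2+\frac{22}7t^3+t^4$. For $t\le1$, its surplus in the $t^2$ term covers its deficit in the $t^4$ term.

For $t\ge1$ we use the two forms $\Delta=(1+t-y)^2+4y=(y+1-t)^2+4t$. The first gives $z\le t$. The second gives $\int dy\,\Delta^{-4}\le(5\pi/2048)\,t^{-7/2}$. Hence
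\begin{equation}
\int_1^\infty\frac{dt}{t^2}\,H\le\frac{5\pi}{2048}\left(\frac29+\frac{40}7+36+\frac{280}3+140\right)<\frac{15}7 .
\end{equation}
Adding the two ranges bounds (\ref{H}) by $1+7t_0[\ln(1/t_0)+2]$, which completes the proof of (\ref{ratio}).

The entropy per source $\kappa$ cancels in (\ref{ratio}). For an ideal conformal fluid, multiplying $s$ by a constant maps solutions to solutions and rescales $p_T$ by the cube root of that constant. At fixed geometry and $\tau_0$, a higher beam energy thus moves a given enhancement to higher $p_T$. Where the enhancement rises with $p_T$, it is then weaker at a fixed $p_T$, as found in the comparison of RHIC and LHC energies in~\cite{c3}.

\section{Summary and conclusions}

The enhancement of thermal photon production by initial state fluctuations, found in simulations, can be derived from the second law and the kinematics of the Doppler shift. In a medium that is uniform on average, it holds for fluctuations of any amplitude and for every convex weight of $p_T^2$, and $p_T^2$ is the lowest power for which it holds in general. In a finite system, the initial power spectrum bounds the second moment from below. The ratio $\tau_0/\sigma$ limits how much of any higher moment can be lost to transverse expansion. For independent sources in a conformal plasma, this gives a closed-form lower bound on the enhancement over Gubser flow, governed mainly by the number $\lambda$ of overlapping sources.

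The bounds concern weighted yields, so they do not give the spectrum at a single $p_T$ or the elliptic flow. Viscous corrections to the emission rate are not included. The numbers in Table~\ref{tab} refer to Poisson sources and a conformal plasma without an emission cutoff. The inequalities (\ref{thomson}) and (\ref{event}) allow any correlations among the sources and any equation of state with $s\le aT^3$, and they can be evaluated from the IC alone.

\end{document}
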